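\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\setenumerate[1]{label={(\roman*)}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\p}{\varphi}
\newcommand{\e}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bff}{\mathbf{f}}
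\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Essentially Normal Composition Operators on the Unit Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which holomorphic self-maps of the unit ball of $\C^n$ induce essentially normal composition operators on the Hardy space and on the standard weighted Bergman spaces. No boundary regularity is assumed. For maps of class $C^2$ on the closed ball, the criterion reduces to three geometric conditions at the points of contact with the sphere. As a consequence we settle the linear fractional case in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $\p$ be a holomorphic self-map of the unit ball $\B$ of $\C^n$, and let $C_\p f=f\circ\p$. We consider $C_\p$ on the Hilbert space $\Hs=\Hs_s$, $s\ge n$, with reproducing kernel $(1-\ip zw)^{-s}$. This is the Hardy space when $s=n$ and a weighted Bergman space when $s>n$. Its norm is that of $L^2(\nu_s)$, where $\nu_n$ is normalized surface measure on the sphere $\Sp$ and, for $s>n$, $\nu_s$ is the probability measure proportional to $(1-|z|^2)^{s-n-1}dv$. We ask when $C_\p$ is essentially normal, that is, when $C_\p^*C_\p-C_\p C_\p^*$ is compact.

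On the disk the question was taken up by Zorboska \cite{Zo}. Bourdon-Levi-Narayan-Shapiro \cite{BLNS} answered it for linear fractional maps, and G\"ul \cite{Gu} found further examples. Katz \cite{Ka} answered it on $H^2$ for sufficiently regular maps with finitely many points of contact with the circle, each of finite order. In her class, apart from compact and normal operators, essential normality occurs exactly when there is one point of contact and it is a fixed point with derivative $1$. For $n\geq 2$, MacCluer-Weir \cite{MW}, Jiang-Ouyang \cite{JO} and Jiang-Ouyang-Zhao \cite{JOZ} treated automorphisms and several families of linear fractional maps. We know of no earlier criterion on the ball that covers even all linear fractional maps. The adjoint formulas used in \cite{Ka} are not available there, and $C_\p$ can be unbounded for a polynomial map.

We solve the problem for all $\p$, $n$ and $s$. Put
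\begin{equation}\label{abc}
\begin{gathered}
a(w)=\frac{1-|w|^2}{1-|\p(w)|^2},\qquad
b(w)=\sup_{z\in\B}\frac{(1-|z|^2)(1-|w|^2)}{|1-\ip{\p(z)}{w}|^2},\\
c(w)=\bigg(\int\Big(\frac{1-|w|^2}{|1-\ip{\p(z)}{w}|^2}\Big)^s d\nu_s(z)\bigg)^{1/s}.
\end{gathered}
\end{equation}
Our main result (Theorem \ref{main} below) is that \emph{$C_\p$ is bounded and essentially normal if and only if $c(w)-a(w)\to0$ and $c(w)-b(w)\to0$ as $|w|\to1$.}

For $\p$ of class $C^2$ on $\ol\B$ we turn this into a geometric criterion that does not depend on $s$ (Theorem \ref{smooth}). The contact set, if nonempty, must be either a fixed point or the boundary of an affine slice that $\p$ rotates. On it the angular derivative must be $1$ and a tangential Hessian must vanish. Finally, as $\eta\in\Sp$ approaches the contact set, the nonisotropic distance from $\p(\eta)$ to $\Sp$ must be asymptotic to that from $\eta$ to $\p(\B)$. The last two conditions are automatic for maps of the disk that are analytic across the circle, but not in higher dimensions. For a linear fractional map that touches the sphere, the criterion says that its matrix commutes with its Krein adjoint and that its angular derivatives equal $1$ (Corollary \ref{lft}). We also give an essentially normal composition operator that is not a compact perturbation of a normal operator.

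The proofs have three parts, which occupy Sections 3--5. The first is a rigidity theorem for two-sided sequences of weighted composition operators with $T_j^*T_j=T_{j+1}T_{j+1}^*$. Its closest antecedents are the theorems of Bourdon-Narayan \cite{BN} and Le \cite{Le} on a single normal weighted composition operator with an interior fixed point. We have no fixed point, and use Liouville's theorem instead. The second part shows that an essentially normal $C_\p$ produces such sequences in the Calkin algebra. It draws on the localization and limit operator methods of Axler-Zheng \cite{AZ}, Su\'arez \cite{Su} and Isralowitz-Mitkovski-Wick \cite{IMW}. The third is a study of $a$, $b$ and $c$ near a point of contact.

\section{Preliminaries}

\subsection{The Geometry of the Ball}

The facts in this subsection can be found in \cite{Ru, Zh}. We write $\delta(z)=1-|z|^2$, let $d\lambda=\delta^{-n-1}dv$ be the invariant measure, and let $\gamma_u$ be the involutive automorphism that exchanges $0$ and $u$. The function
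\[ \kappa(z,w)=\frac{\sqrt{\delta(z)\delta(w)}}{|1-\ip zw|}=\sqrt{\delta(\gamma_z(w))} \]
is the reciprocal of the hyperbolic cosine of the invariant distance. Thus $\kappa(\p(z),\p(w))\ge\kappa(z,w)$ by the Schwarz-Pick lemma, and
\begin{equation}\label{tri}
\kappa(z,y)\kappa(y,w)\le2\kappa(z,w).
\end{equation}
The singular values of $(\gamma_w\circ\gamma_z)'(0)$ lie between $\kappa(z,w)^2$ and $\kappa(z,w)$.

The sets $D(u,\e)=\{z:\kappa(z,u)>\e\}$ are invariant balls, which grow as $\e$ decreases. Their $\lambda$-measure is finite and independent of $u$. On $D(u,\e)$ each of the functions $\delta$, $|1-\ip{\cdot}{w}|$ and $a$ varies by a factor bounded in terms of $\e$. The function $a$ is bounded on $\B$.

A \emph{slice} is a nonempty intersection of $\B$ with a complex affine subspace. Automorphisms map slices to slices. We write $\B_r=\B\cap(\C^r\times\{0\})$.

\subsection{Coherent Vectors}

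Let $K_w(z)=(1-\ip zw)^{-s}$ and $k_w=\delta(w)^{s/2}K_w$, so that $|\ip{k_z}{k_w}|=\kappa(z,w)^s$. Scalar multiples of the $K_w$, including $0$, are called \emph{coherent vectors}, and $\Co$ is the set of them. When $C_\p$ is bounded,
\begin{equation}\label{meaning}
\|C_\p^*k_w\|^2=a(w)^s,\quad \|C_\p k_w\|^2=c(w)^s,\quad \operatorname{dist}(C_\p k_w,\Co)^2=c(w)^s-b(w)^s.
\end{equation}
By the Carleson measure criterion, $C_\p$ is bounded if and only if $c$ is bounded \cite[Section 3.5]{CM}.

Evaluation of polynomials at $w\in\C^n$ is bounded on $\Hs$ only if $|w|<1$. Two facts follow. If $g$ is affine and zero-free on $\B$ and $g^{-s}\in\Hs$, then $g^{-s}\in\Co$. Also, $v\in\Co$ if and only if
\begin{equation}\label{quad}
\ip v{fg}\ip v1=\ip vf\ip vg\quad\text{for all polynomials } f,g.
\end{equation}

If $A$ is a positive operator and $\re t\ge0$, we define $A^t$ by the spectral theorem, with $A^t=0$ on $\ker A$. It is strongly continuous in $t$, and holomorphic for $\re t>0$.

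\begin{lem}\label{carlson}
Let $0\le A\le I$ and $N\geq 0$. If $A^{N+2m}v\in\Co$ for $m=0,1,2,\dots$, then $A^tv\in\Co$ whenever $\re t\ge0$.
\end{lem}
\begin{proof}
Substitute $A^tv$ in \eqref{quad}. The difference of the two sides is bounded and holomorphic in the right half-plane, and its zeros violate the Blaschke condition.
\end{proof}

By a \emph{weighted composition operator} we always mean a bounded operator $Tf=\psi\cdot(f\circ\Phi)$ with $\Phi$ a holomorphic self-map of $\B$ and $\psi$ holomorphic and \emph{zero-free}. Then $T^*K_z=\ol{\psi(z)}K_{\Phi(z)}$, so $T^*\Co\subset\Co$. The functions $(TK_w)^{-1/s}$ span the space
\[ \V(T)=\{\psi^{-1/s}\cdot(g\circ\Phi): g\text{ affine}\}. \]
If $\V(T)$ consists of affine functions, then $T\Co\subset\Co$.

The operator $V_uf=k_u\cdot(f\circ\gamma_u)$ is a self-adjoint unitary, and $V_uk_w$ is a unimodular multiple of $k_{\gamma_u(w)}$. By a \emph{change of coordinates} we mean a product of such operators and rotations.

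\subsection{The Calkin Representation}\label{calkin}

Fix a free ultrafilter on the positive integers, and let $\lim_i$ denote the limit along it. Following Calkin \cite{Ca}, let $\bH$ be the Hilbert space of bounded sequences $\bff=(f_i)$ in $\Hs$ with weak limit $0$, with inner product $\lim_i\ip{f_i}{g_i}$, modulo null vectors. Bounded operators on $\Hs$ act termwise on $\bH$, and compact operators act as $0$.

A \emph{boundary sequence} is a sequence $\bu=(u_i)$ in $\B$ with $\lim_i|u_i|=1$. It defines a unit vector $\bk_\bu=(k_{u_i})$ and an isometry $V_\bu\colon\Hs\to\bH$, $V_\bu f=(V_{u_i}f)$. We call the range $\bH_\bu$ of $V_\bu$ a \emph{block}.

Write $\bu\sim\bw$ if $\lim_i\kappa(u_i,w_i)>0$. By \eqref{tri} this is an equivalence relation. The nonzero vectors of $V_\bu\Co$ are exactly the nonzero multiples of the $\bk_\bw$ with $\bw\sim\bu$, and they span $\bH_\bu$. Moreover $\bk_\bu\perp\bk_\bw$ if and only if $\bu\not\sim\bw$. So $\bH_\bu=\bH_\bw$ if $\bu\sim\bw$, and $\bH_\bu\perp\bH_\bw$ otherwise.

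\section{Normal Chains of Weighted Composition Operators}

This section proves the following theorem.

\begin{thm}\label{rigid}
Let $T_j$, $j\in\Z$, be weighted composition operators such that $T_j^*T_j=T_{j+1}T_{j+1}^*$ for all $j$. Then $T_j\Co\subset\Co$ for all $j$.
\end{thm}

Write $T_jf=\psi_j\cdot(f\circ\Phi_j)$. The $T_j$ have a common norm, which we take to be $1$. Form the direct sum of copies of $\Hs$ indexed by $\Z$, which we call \emph{levels}, and let $T$ send level $j+1$ to level $j$ by $T_j$. Then $T$ is normal, with polar decomposition $T=UA=AU$. The positive operator $A$ preserves each level, and the closure of its range in level $j$ is
\[ R_j=\ol{\operatorname{ran}}\,T_j=\ol{\operatorname{span}}\,\{K_w:w\in\Phi_{j-1}(\B)\}. \]
The partial isometry $U$ maps $R_{j+1}$ unitarily onto $R_j$. Negative powers of $U$ denote powers of $U^*$. We may change coordinates independently on each level without affecting the hypothesis or the conclusion.

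\subsection{Reduction to a Slice}

\begin{lem}\label{rank}
There are integers $r$ and $j_0$ such that, for $j\ge j_0$, the set $\Phi_{j-1}(\B)$ is an open subset of a slice $L_j$ of dimension $r$, and $\Phi_j'$ has rank $r$ everywhere.
\end{lem}
\begin{proof}
Let $L_j$ be the smallest slice containing $\Phi_{j-1}(\B)$, and let $r_j$ be its dimension. We may assume $0\in\Phi_{j-1}(\B)$. If $\Phi_j'(z)v=0$, then the derivative of $f/\psi_j$ at $z$ in the direction $v$ vanishes for all $f\in R_j$. Taking $f=K_0$ and $f=K_w$, we get $\ip vw=0$ for all $w\in\Phi_{j-1}(\B)$. Hence $r_j\le\operatorname{rank}\Phi_j'(z)\le r_{j+1}$ for all $z$. So $r_j$ is eventually constant, and the lemma follows.
\end{proof}

Choose coordinates so that $L_j=\B_r$ for all $j\ge j_0$. For these $j$, the space $R_j$ consists of the functions in $\Hs$ that depend only on $z_1,\dots,z_r$. In particular $\psi_j$ and $\Phi_j$ depend only on these variables, and $\Phi_j\colon\B_r\to\B_r$ is locally biholomorphic.

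\subsection{A Liouville Argument}

\begin{lem}\label{liouville}
Let $j\ge j_0$, and suppose that $\Phi_k(0)=0$ for all $k\ge j$. Then $\V(T_j)$ contains a function of the form $1+O(|z|^3)$.
\end{lem}
\begin{proof}
Let $\mathcal P_N$ be the space of polynomials in $z_1,\dots,z_r$ of degree at most $N$. Fix a linear form $e\in\mathcal P_1$. For an operator $W$ from $R_j$ into some level and for $\ell\in\mathcal P_1$, consider the identity of holomorphic functions
\begin{equation}\label{rel}
(We)^2=W1\cdot W(e^2+\ell).
\end{equation}

\emph{Step 1: integer powers.} Let $W=T^{*m}$ on $R_j$, where $m\ge0$. This is the restriction of the adjoint of a weighted composition operator whose weight and symbol $\psi,\Phi$ satisfy $\Phi(0)=0$. So $W$ maps a homogeneous polynomial $f$ to $\ol{\psi(0)}\,f\circ\Phi'(0)^*$ plus terms of lower degree. Since $W$ is injective with range in $R_{j+m}$, it maps each $\mathcal P_N$ bijectively onto itself. Now $W1$ is a nonzero constant and $(We)^2-W1\cdot W(e^2)\in\mathcal P_1$. Hence \eqref{rel} holds for a unique $\ell=\ell_m$, and $\ell_0=0$.

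Weighted composition operators preserve identities of the form $f^2=gh$. Therefore \eqref{rel}, with the same $\ell_m$, also holds for
\[ W=T^{k+m}T^{*m}=U^kA^{k+2m},\qquad k\in\Z,\quad m\ge\max(0,-k). \]

\emph{Step 2: complex powers.} Fix $k\in\Z$ and put $W_t=U^kA^{k+t}$ for $\re t\ge-k$. This operator is an injective contraction on $R_j$. Let $g_0,\dots,g_r$ be a basis of $\mathcal P_1$, and put
\[ E(t)=(W_te)^2-W_t1\cdot W_t(e^2),\qquad G_l(t)=W_t1\cdot W_tg_l. \]
Holomorphic functions on $\B$ form an integral domain, so $G_0(t),\dots,G_r(t)$ are linearly independent for each $t$.

The determinant of the values of $E(t),G_0(t),\dots,G_r(t)$ at any $r+2$ points of $\B$ is bounded and holomorphic for $\re t>-k$. By Step 1 it vanishes at all large even integers, so it vanishes identically. Thus for $\re t>-k$ there is a unique $\ell=\ell^k(t)$ such that $W_t$ satisfies \eqref{rel}. For any given $t$ we can choose $r+1$ points at which the $G_l(t)$ have nonzero determinant. Cramer's rule then shows that the coefficients of $\ell^k$ are holomorphic on the half-plane and are quotients of bounded holomorphic functions there.

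Since $\ell^k(2m)=\ell_m$ for all large $m$, any two of the $\ell^k$ agree on their common half-plane. They therefore define an entire function $\ell(t)$, with $\ell(2m)=\ell_m$ for all $m\geq0$. By continuity, $W_t$ satisfies \eqref{rel} with $\ell=\ell(t)$ also on the line $\re t=-k$.

\emph{Step 3: a uniform bound.} Let $h(t)$ be the constant term of $\ell(t)$. On the line $\re t=-k$ the operator $W_t$ is an isometry on $R_j$. Hence
\begin{align*}
|h(t)|=|\ip{e^2+\ell(t)}{1}|&\le\int|W_t(e^2+\ell(t))|\,|W_t1|\,d\nu_s\\
&=\int|W_te|^2d\nu_s=\|e\|^2.
\end{align*}
This holds on every line $\re t\in\Z$. On each right half-plane, $h$ is a quotient of bounded functions, so $\log^+|h|$ has a positive harmonic majorant. By Harnack's inequality, $\log^+|h(t)|=O(1+|t|^2)$ on each vertical strip. The Phragm\'en-Lindel\"of theorem now gives $|h|\le\|e\|^2$ on $\C$. So $h$ is constant, and $h(2)=h(0)=0$. That is, $\ell_1$ has constant term $0$.

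\emph{Step 4: conclusion.} Let $W=T_j^*$, and define a functional $\Lambda$ on $\mathcal P_2$ by $\Lambda(Wf)=f(0)$. Then $\Lambda(1)\neq0$, and on $\mathcal P_1$ the functional $\Lambda/\Lambda(1)$ is evaluation at some $w\in\C^r$. As $e$ varies, $We$ runs through all elements of $\mathcal P_1$ that vanish at $w$. By \eqref{rel} and Step 3, $\Lambda((We)^2)=0$. Hence $\Lambda(f)=\Lambda(1)f(w)$ on all of $\mathcal P_2$.

Let $g$ be the Taylor polynomial of degree $2$ of $(1-\ip zw)^{-s}$ at $0$. For $f\in\mathcal P_2$ we have
\[ \ip f{T_jg}=\ip{Wf}g=(Wf)(w)=f(0)/\Lambda(1). \]
So $T_jg$ is a nonzero constant up to $O(|z|^3)$. The same is then true of $\psi_j(1-\ip{\Phi_j}w)^{-s}$, and of $\psi_j^{-1/s}(1-\ip{\Phi_j}w)\in\V(T_j)$.
\end{proof}

\subsection{Proof of Theorem \ref{rigid}}

First let $j\ge j_0$. If $r=0$, the range of $T_j$ consists of constants, so assume $r\geq1$. Given $u\in\B_r$, change coordinates by $V_u$ on level $j$, and on the higher levels so that the hypothesis of Lemma \ref{liouville} holds. This replaces $\V(T_j)$ by
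\[ \{(1-\ip zu)\,g(\gamma_u(z)):g\in\V(T_j)\}. \]
Since $(1-\ip{\gamma_u(z)}u)(1-\ip zu)=\delta(u)$, the lemma shows that the original $\V(T_j)$ contains a function that agrees with $1-\ip zu$ to second order at $z=u$.

Because $\Phi_j$ is locally biholomorphic on $\B_r$, the map $g\mapsto(g(z),\nabla g(z))$ is an isomorphism of $\V(T_j)$ onto $\C^{1+r}$ for each $z\in\B_r$. So there are linear maps $\Gamma(z)$, holomorphic in $z$, with
\[ \operatorname{Hess}g(z)=\Gamma(z)\big(g(z),\nabla g(z)\big),\qquad g\in\V(T_j). \]
We have just shown that $\Gamma(z)(1-\ip zu,-\ol u)$ vanishes for $z=u$. It is holomorphic in $z$ and antiholomorphic in $u$, so it vanishes for all $z,u$. Hence $\Gamma=0$. Thus $\V(T_j)$ consists of affine functions, and $T_j\Co\subset\Co$.

We reach the remaining $j$ by downward induction. Suppose $T_{j+1}\Co\subset\Co$. On level $j+1$ the operator $A^2=T_{j+1}T_{j+1}^*$ preserves $\Co$, and so does $A$ by Lemma \ref{carlson}. Since $T_j=UA$, it remains to show that $U$ maps coherent vectors of level $j+1$ to coherent vectors.

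For $K_z$ in level $j$, the vectors $A^{1+2m}U^*K_z=A^{2m}T_j^*K_z$ are coherent and nonzero. By Lemma \ref{carlson}, $U^*K_z=\ol{\chi(z)}K_{\Psi(z)}$ for some $\chi(z)\ne0$ and $\Psi(z)\in\B$. So between these two levels $U$ is the weighted composition operator $f\mapsto\chi\cdot(f\circ\Psi)$.

Let $Z=\Phi_{j-1}(\B)$, and let $L$ be the smallest slice containing $\Psi(Z)$. For $z\in Z$ we have $K_z\in R_j$, so $\ol{\chi(z)}\,UK_{\Psi(z)}=K_z$. Therefore $\chi^{-1/s}(1-\ip\Psi w)$ is affine for $w\in\Psi(Z)$, and hence for all $w\in L$. Thus $UK_w\in\Co$ for $w\in L$.

The initial space $R_{j+1}=U^*R_j$ lies in the closed span of $\{K_w:w\in L\}$. The orthogonal projection onto this span takes any coherent vector to a multiple of some $K_w$ with $w\in L$, as one sees by moving $L$ to pass through $0$. Hence $U\Co\subset\Co$. \qed

\section{Localization in the Calkin Algebra}

Throughout this section $C=C_\p$ is bounded, and $\bC$ denotes its action on $\bH$. Implied constants may depend on $n$, $s$ and $\p$.

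\subsection{The Gradient Transform}

To treat the Hardy and Bergman spaces together we work with the invariant gradient $\widetilde\nabla f(z)=\nabla(f\circ\gamma_z)(0)$. It satisfies $|\widetilde\nabla f|^2=\delta\,(|\nabla f|^2-|\sum z_l\partial_lf|^2)$; see \cite[Chapter 2]{Zh}. For $f$ homogeneous of degree $k\geq1$, integration in polar coordinates gives
\[ \int\delta^s|\widetilde\nabla f|^2d\lambda=\frac{s\,n!\,\Gamma(s-n+1)}{\Gamma(s)}\cdot\frac{k}{k+s}\,\|f\|^2, \]
with $v(\B)=1$. Different degrees are orthogonal for this form. So for a suitable constant $\alpha>0$, the formula
\[ Jf(z)=J_zf=\alpha\,\delta(z)^{s/2}\,\widetilde\nabla f(z) \]
defines a contraction $J\colon\Hs\to L^2(\lambda;\C^n)$ such that $I-J^*J$ is compact. In particular $\lim_i\|Jf_i\|=\|\bff\|$ for $\bff\in\bH$.

\begin{lem}
For $z,w,u\in\B$, $g\in\Hs$ and $x=\gamma_u(z)$,
\begin{gather}
\|J_zJ_w^*\|\lesssim\kappa(z,w)^{s+1},\qquad |J_zk_w|^2\lesssim\frac{\kappa(z,w)^{2s}\,\delta(z)}{|1-\ip zw|},\label{kernel}\\
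|J_zV_ug|\lesssim|g(x)|+|\nabla g(x)|.\label{jet}
\end{gather}
\end{lem}
\begin{proof}
Write $K_w(z)=e^{sL}$ with $L=-\log(1-\ip zw)$. Then $|\widetilde\nabla_zL|^2\le2\delta(z)/|1-\ip zw|$, and symmetrically in $\ol w$. The matrix of mixed invariant derivatives of $L$ in $z$ and $\ol w$ is $(\gamma_w\circ\gamma_z)'(0)$, up to transposition, and has norm at most $\kappa(z,w)$. Differentiating $e^{sL}$ gives \eqref{kernel}. In particular $\|J_z\|\lesssim1$. Since $J_zV_ug$ depends only on $g(x)$ and $\nabla g(x)$, we may replace $g$ by its affine Taylor polynomial at $x$. This gives \eqref{jet}.
\end{proof}

Call a positive measure $\mu$ on $\B$ \emph{uniform} if $\sup_u\mu(D(u,\e))<\infty$ for every $\e>0$.

\begin{lem}\label{schur}
Let $\mu,\mu'$ be uniform and $\tau>n$. The kernel $\kappa^\tau$ defines a bounded operator from $L^2(\mu)$ to $L^2(\mu')$, and
\[ \int_{\B\setminus D(w,\e)}|J_zk_w|^2d\mu(z)\lesssim_\mu\e^{1/2}. \]
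\end{lem}
\begin{proof}
For $y>x>n$ we have
\[ \int\frac{\delta(z)^x}{|1-\ip zw|^y}\,d\mu(z)\lesssim\delta(w)^{x-y}. \]
For $\mu=\lambda$ this is \cite[Proposition 1.4.10]{Ru}. The general case follows because the integrand is comparable to its $\lambda$-average over $D(z,1/2)$. With $x=(\tau+n)/2$ and $y=\tau$ we obtain Schur's test for $\kappa^\tau$, with test function $\delta^{n/2}$. With $x=s+3/4$ and $y=2s+1/2$ we obtain, by \eqref{kernel}, that $\int\kappa(z,w)^{-1/2}|J_zk_w|^2d\mu(z)\lesssim1$.
\end{proof}

We say that measures $\pi_i$ \emph{concentrate at} a sequence $(u_i)$ if
\[ \lim_{\e\to0}\lim_i\pi_i(\B\setminus D(u_i,\e))=0. \]

\begin{lem}\label{tight}
Let $\bff\in\bH$ and let $\bu$ be a boundary sequence.
\begin{enumerate}
\item If $\bff\perp\bH_\bu$, then $\lim_i\sup_{D(u_i,\e)}|Jf_i|=0$ for every $\e>0$. If $\bff$ is orthogonal to all blocks, then $\lim_i\sup_\B|Jf_i|=0$.
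\item $\bff\in\bH_\bu$ if and only if the measures $|Jf_i|^2\lambda$ concentrate at $\bu$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\bff\perp\bH_\bu$, then $V_{u_i}f_i$ has weak limit $0$, and \eqref{jet} gives the first claim. For the second, choose points $u_i$ where $|Jf_i|$ is at least half its supremum. If they form a boundary sequence, apply the first claim. Otherwise use that $f_i$ has weak limit $0$.

The vectors with the concentration property in (ii) form a closed subspace. By Lemma \ref{schur} it contains $\bk_\bw$ for all $\bw\sim\bu$, so it contains $\bH_\bu$. By (i), it contains no nonzero vector orthogonal to $\bH_\bu$.
\end{proof}

\subsection{Localized Operators}

If $X$ is bounded on $\Hs$, then $JXJ^*$ has the bounded matrix kernel $X(z,w)=J_zXJ_w^*$.

\begin{definition}
$X$ is \emph{localized} if the norm on $L^2(\lambda)$ of the integral operator with kernel $\|X(z,w)\|\,\chi_{\{\kappa(z,w)\le\e\}}$ tends to $0$ with $\e$.
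\end{definition}

\begin{lem}\label{loc}
A localized operator $X$ leaves every block invariant. If also $\ip{Xk_z}{k_z}\to0$ as $|z|\to1$, then $X$ is compact.
\end{lem}
\begin{proof}
The operator $JXJ^*$ is the norm limit of the operators with kernels $X(z,w)\chi_{\{\kappa>\e\}}$. By \eqref{tri}, each of these preserves concentration at $\bu$. So the first claim follows from Lemma \ref{tight}(ii).

Under the second hypothesis, $\ip{V_zXV_zK_y}{K_x}$ tends to $0$ for $x=y$ as $|z|\to1$. By normal families and polarization it tends to $0$ locally uniformly in $(x,y)$. By \eqref{jet}, applied in each variable, $\sup_{w\in D(z,\e)}\|X(z,w)\|\to0$ as $|z|\to1$. Each truncated operator is therefore a norm limit of Hilbert-Schmidt operators, by Schur's test. Hence $JXJ^*$ is compact, and so is $X$.
\end{proof}

Put $P=C^*J^*JC$ and $Q=CC^*$. Then $P-Q$ differs from $C^*C-CC^*$ by a compact operator. By the chain rule, $J_zC=N(z)J_{\p(z)}$, where $N(z)$ is the transpose of $a(z)^{s/2}(\gamma_{\p(z)}\circ\p\circ\gamma_z)'(0)$. The function $m(z)=\|N(z)\|$ is bounded, by the Schwarz lemma. Let $\mu$ be the image of $m^2\lambda$ under $\p$.

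Let $e_0=1$ and $e_l(z)=z_l$. For $y\in\B$ and $1\le l\le n$, the product rule gives
\[ J_yV_ue_l-(\gamma_u)_l(y)\,J_yV_ue_0=\alpha\,\delta(y)^{s/2}k_u(y)\,\widetilde\nabla(\gamma_u)_l(y). \]
These $n$ vectors are the columns of a matrix whose singular values are at least $\alpha\,\kappa(y,u)^{s+2}$. Taking $y=\p(z)$ and applying $N(z)$, we obtain
\begin{equation}\label{test}
m(z)^2\lesssim_\e\sum_{l=0}^n|J_zCV_ue_l|^2\qquad\text{when }\p(z)\in D(u,\e).
\end{equation}
Since $JC$ is bounded, $\mu$ is uniform.

\begin{prop}\label{Ploc}
We have $\|P(z,w)\|\lesssim\kappa(z,w)^{1/2}Y(z,w)$, where $Y\geq0$ is the kernel of a bounded operator on $L^2(\lambda)$. In particular $P$ is localized.
\end{prop}
\begin{proof}
By \eqref{kernel},
\[ \|P(z,w)\|\le\int\|J_xCJ_z^*\|\,\|J_xCJ_w^*\|\,d\lambda(x)\lesssim\int\big(\kappa(z,y)\kappa(y,w)\big)^{s+1}d\mu(y). \]
Extract the factor $\kappa(z,w)^{1/2}$ by \eqref{tri}, and apply Lemma \ref{schur} twice with $\tau=s+1/2$.
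\end{proof}

For $Q$, the estimate \eqref{kernel} gives
\begin{equation}\label{Qker}
\|Q(z,w)\|\lesssim m(z)m(w)\,\kappa(\p(z),\p(w))^{s+1}.
\end{equation}
The map $g\mapsto m\cdot(g\circ\p)$ is an isometry of $L^2(\mu)$ into $L^2(\lambda)$. So, by Lemma \ref{schur}, the kernel $m(z)m(w)\kappa(\p(z),\p(w))^\tau$ is bounded on $L^2(\lambda)$ for every $\tau>n$.

\begin{prop}\label{Qloc}
If $c(w)-b(w)\to0$ as $|w|\to1$, then $Q$ is localized.
\end{prop}
\begin{proof}
By \eqref{meaning}, $\bC$ maps each $\bk_\bu$ to a multiple of some $\bk_\bw$. It follows that $\bC$ maps each block into a single block. Indeed, suppose that $\bC V_\bu K_x$ is nonzero and lies in $\bH_\bw$. For $y$ near $x$, the vector $\bC V_\bu K_y$ lies in some block and is not orthogonal to $\bH_\bw$, so it lies in $\bH_\bw$. These $K_y$ span $\Hs$.

Fix $0<\theta<1$. The part of the kernel \eqref{Qker} on which $\kappa(\p(z),\p(w))\le\theta$ has operator norm $O(\theta^{1/2})$. For the other part, put $E_u=\p^{-1}(D(u,\theta/4))$. By \eqref{tri},
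\[ \chi_{\{\kappa(\p(z),\p(w))>\theta\}}\lesssim\int\chi_{E_u}(z)\chi_{E_u}(w)\,d\lambda(u). \]
Also $\int\|\chi_{E_u}g\|^2d\lambda(u)=\lambda(D(0,\theta/4))\|g\|^2$ for $g\in L^2(\lambda)$. By the Cauchy-Schwarz inequality, the part of \eqref{Qker} on which $\kappa(\p(z),\p(w))>\theta$ and $\kappa(z,w)\le\e$ has norm $\lesssim_\theta\sup_u\Theta_\e(u)^{1/2}$, where
\[ \Theta_\e(u)=(\pi_u\times\pi_u)\{\kappa\le\e\},\qquad \pi_u=m^2\chi_{E_u}\lambda. \]
It remains to show that $\sup_u\Theta_\e(u)\to0$ as $\e\to0$.

If not, there are $u_i$ such that $\Theta_{1/i}(u_i)$ is bounded away from $0$. The measures $\pi_{u_i}$ have bounded mass, and they concentrate at some sequence. If $\lim_i|u_i|<1$, this is because along the ultrafilter they are dominated by one finite measure. If $\bu$ is a boundary sequence, it follows from \eqref{test} and Lemma \ref{tight}(ii), since the vectors $\bC V_\bu e_l$ lie in one block. By \eqref{tri}, concentration forces $\lim_i\Theta_{1/i}(u_i)=0$, a contradiction.
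\end{proof}

\subsection{The Action on Blocks}

\begin{lem}\label{diffuse}
Suppose that $C$ is essentially normal. If $\bv\in\bH_\bu$ and $\bx=\bC\bv$ is orthogonal to every block, then $\bx=0$.
\end{lem}
\begin{proof}
Take $x_i=Cv_i$. For $\e>0$ put $E_i=\p^{-1}(D(u_i,\e))$ and $G_i=\chi_{E_i}Jx_i$. We first note that
\begin{equation}\label{tail}
\lim_{\e\to0}\lim_i\|Jx_i-G_i\|=0.
\end{equation}
When $\bv=\bk_\bw$ with $\bw\sim\bu$, this follows from $|Jx_i|\le m\cdot|Jv_i|\circ\p$ and Lemma \ref{schur} for the measure $\mu$. It extends to all $\bv\in\bH_\bu$ because $JC$ is bounded.

Fix $\e$. For $X=P,Q$ and $t\ge0$ consider the absolutely convergent integrals
\[ I_i(X,t)=\iint\kappa(z,w)^t\,\ip{X(z,w)G_i(w)}{G_i(z)}\,d\lambda(z)\,d\lambda(w). \]
We make three observations, for fixed $t>0$.

First, expanding $|1-\ip zw|^{-t}$ in a power series gives $\kappa(z,w)^t=\sum_l\ol{h_l(z)}h_l(w)$, with $\sum_l|h_l|^2=1$. Hence
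\begin{align*}
|I_i(P,t)-I_i(Q,t)|&=\Big|\sum_l\ip{J(P-Q)J^*h_lG_i}{h_lG_i}\Big|\\
&\le\|J(P-Q)J^*\chi_{E_i}\|\,\|G_i\|^2.
\end{align*}
This has limit $0$, because $P-Q$ is compact and $E_i$ leaves every compact subset of $\B$.

Second, $g_i=m|G_i|$ is bounded in $L^1(\lambda)$, since $\int_{E_i}m^2d\lambda=\mu(D(u_i,\e))$. By Lemma \ref{tight}(i), $\lim_i\|g_i\|_\infty=0$. By \eqref{Qker}, for every $\theta>0$,
\[ |I_i(Q,t)|\lesssim\theta^t\|g_i\|_1^2+\lambda(D(0,\theta))\,\|g_i\|_\infty\|g_i\|_1. \]
So $\lim_iI_i(Q,t)=0$.

Third, $\kappa^{1/2}(1-\kappa^t)\lesssim t$. By Proposition \ref{Ploc}, $|I_i(P,0)-I_i(P,t)|\lesssim t\|G_i\|^2$.

Since $t$ is arbitrary, these observations give $\lim_i\ip{JPJ^*G_i}{G_i}=0$. Letting $\e\to0$ and using \eqref{tail}, we get $\|\bC\bx\|^2=0$. As $\bC$ is normal, $\bC^*\bx=0$. Therefore $\|\bx\|^2=\ip\bv{\bC^*\bx}=0$.
\end{proof}

\begin{prop}\label{coherent}
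If $C$ is essentially normal, then $\bC$ maps each $\bk_\bu$ to a multiple of some $\bk_\bw$.
\end{prop}
\begin{proof}
Call a block $\bH_\bw$ \emph{active} if $\lim_ia(w_i)>0$. This does not depend on the choice of $\bw$. On an inactive block $\bC^*$ vanishes, and by normality so does $\bC$. If $\bH_\bw$ is active, then $\p(\bw)=(\p(w_i))$ is a boundary sequence and $\bC^*\bk_\bw$ is a nonzero multiple of $\bk_{\p(\bw)}$. By the Schwarz-Pick lemma, $\bC^*$ maps $\bH_\bw$ into $\bH_{\p(\bw)}$. We call the latter block the \emph{successor} of $\bH_\bw$. It is active, since $\bC\bC^*\bk_\bw\ne0$.

By Proposition \ref{Ploc} and Lemma \ref{loc}, the operator $\bC\bC^*=\bC^*\bC$ leaves every block invariant. So if $\bH_\bw$ and $\bH_{\bw'}$ are distinct active blocks, then $\bC^*\bk_\bw\perp\bC^*\bk_{\bw'}$, and their successors are distinct. Thus a block has at most one predecessor.

Let $\bH_\bu$ be active. Suppose that $\bv\in\bH_\bu$ is orthogonal to the image under $\bC^*$ of its predecessor, if there is one. Then $\bC\bv$ is orthogonal to all blocks, and $\bC\bv=0$ by Lemma \ref{diffuse}. Since $\bC$ does not vanish on $\bH_\bu$, a predecessor $\bH_\bw$ exists, and
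\[ \bC\bH_\bu\subset\ol{\bC\bC^*\bH_\bw}\subset\bH_\bw. \]

Consequently $\bH_\bu$ belongs to a two-sided, possibly periodic, sequence of active blocks $\bH_{\bu^j}$ such that $\bC^*\bH_{\bu^j}\subset\bH_{\bu^{j+1}}$ and $\bC\bH_{\bu^{j+1}}\subset\bH_{\bu^j}$. The nonzero operators $T_j=V_{\bu^j}^*\bC V_{\bu^{j+1}}$ satisfy $T_j^*T_j=T_{j+1}T_{j+1}^*$.

Each $T_j$ is the weak limit of the weighted composition operators $V_{u_i^j}CV_{u_i^{j+1}}$. Their weights are bounded in $\Hs$. Their symbols send $0$ into a compact subset of $\B$ along the ultrafilter, because $\p(\bu^j)\sim\bu^{j+1}$. By the theorems of Montel and Hurwitz, $T_j$ is a weighted composition operator. Theorem \ref{rigid} gives $T_j\Co\subset\Co$, which completes the proof.
\end{proof}

\section{Boundary Behavior of Smooth Maps}\label{bdry}

In this section $\p$ is of class $C^2$ on $\ol\B$. Its \emph{contact set} is the compact set $F=\{\zeta\in\Sp:|\p(\zeta)|=1\}$. For $\zeta\in F$ the function $\re\ip{\p}{\p(\zeta)}$ attains its maximum at $\zeta$, so
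\[ \p'(\zeta)^*\p(\zeta)=d(\zeta)\,\zeta \]
with $d(\zeta)\geq0$. The \emph{angular derivative} $d$ is continuous on $F$, and it is positive because $a$ is bounded. The \emph{tangential Hessian} at $\zeta\in F$ is the quadratic form
\[ H_\zeta(v)=\ip{\p''(\zeta)(v,v)}{\p(\zeta)},\qquad v\in\C^n,\ \ip v\zeta=0. \]
It is the form that appears in Wogen's boundedness criterion \cite{Wo}.

We also use $\rho(x,y)=|1-\ip xy|^{1/2}$, which satisfies the triangle inequality on $\ol\B$ and is a metric on $\Sp$ \cite[Proposition 5.1.2]{Ru}. For $\eta\in\ol\B$ put
\[ p(\eta)=1-|\p(\eta)|,\qquad q(\eta)=\min_{y\in\ol\B}|1-\ip{\p(y)}\eta|. \]
These are the squared $\rho$-distances from $\p(\eta)$ to $\Sp$ and from $\eta$ to $\p(\ol\B)$. By the minimum modulus principle, the minimum defining $q$ is attained on $\Sp$.

\subsection{Asymptotics at a Point of Contact}

\begin{lem}\label{taylor}
Suppose that $H_\zeta=0$. As $y,z\to\zeta$ in $\ol\B$ and $u\to\p(\zeta)$,
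\[ \ip{\p(y)-\p(z)-\p'(z)(y-z)}u=o(|1-\ip yz|). \]
\end{lem}
\begin{proof}
Put $v=y-z$ and $\sigma=|1-\ip yz|$. By Taylor's formula the left side is $O(|\ip v\zeta|\,|v|)+o(|v|^2)$. Now $|v|^2\le2\sigma$, and
\[ |\ip v\zeta|\le|\ip vz|+|v|\,|z-\zeta|\le3\sigma+o(\sigma^{1/2}). \qedhere \]
\end{proof}

\begin{prop}\label{bc}
The following are equivalent.
\begin{enumerate}
\item $C_\p$ is bounded, and $c(u)-b(u)\to0$ as $|u|\to1$.
\item $\p$ is injective on $F$, and $H_\zeta=0$ for all $\zeta\in F$.
\end{enumerate}
Suppose they hold, and let $u=(1-h)\eta$ tend to $\xi\in\Sp$, with $\eta\in\Sp$ and $h>0$. Then
\begin{equation}\label{asym}
a(u)\sim\frac h{d(\xi)h+p(\eta)}\ \text{ if }\xi\in F,\qquad
b(u)\sim\frac h{d(\zeta)(h+q(\eta))}\ \text{ if }\xi=\p(\zeta),\ \zeta\in F.
\end{equation}
Moreover $a(u)\to0$ if $\xi\notin F$, and $b(u)\to0$ if $\xi\notin\p(F)$.
\end{prop}
\begin{proof}
Assume (i). Let $\zeta\in F$ and $u=(1-h)\p(\zeta)$. By \eqref{meaning}, $C_\p k_u=\beta_hk_{z_h}+o(1)$ in norm, where the bounded scalars $\beta_h$ and the points $z_h$ depend only on $u$. For $v\perp\zeta$ and $2\re x>|v|^2$ put $y_h(x,v)=(1-hx)\zeta+\sqrt h\,v$. Taylor's formula gives, as $h\to0$,
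\[ |\ip{C_\p k_u}{k_{y_h(x,v)}}|^{2/s}\to\frac{2(2\re x-|v|^2)}{|1+d(\zeta)x-\frac12H_\zeta(v)|^2}>0. \]
So $|\beta_h|$ and $\kappa(z_h,y_h(1,0))$ are bounded below. In particular $z_h\to\zeta$, which shows that $\p(\zeta)$ determines $\zeta$. Also $z_h=y_h(x_h,v_h)$, where along a subsequence $(x_h,v_h)\to(x_0,v_0)$ with $2\re x_0>|v_0|^2$. Computing the same limit from $\beta_hk_{z_h}$, we find
\[ |1+d(\zeta)x-\tfrac12H_\zeta(v)|=\text{const}\cdot|x+\ol{x_0}-\ip v{v_0}| \]
on an open set. Hence $H_\zeta=0$.

Assume (ii), and let $u\to\xi$. If $\xi\notin\p(F)$, then $1-\ip\p u$ stays away from $0$, so $b(u)\to0$ and $c(u)\to0$. Now let $\xi=\p(\zeta)$ with $\zeta\in F$, and write $d=d(\zeta)$. Let $z=z(u)$ maximize $\delta(z)/|1-\ip{\p(z)}u|^2$. Testing at points $t\zeta$ with $t$ near $1$ shows that the maximum tends to $\infty$. So $\p(z)\to\xi$, and $z\to\zeta$ by injectivity. The critical point equation is
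\[ \ip{\p'(z)v}u=\beta\ip vz\quad(v\in\C^n),\qquad\text{where }\beta=\frac{1-\ip{\p(z)}u}{\delta(z)}. \]
It shows that $\beta\to d$. Combined with Lemma \ref{taylor}, it also gives
\begin{equation}\label{key}
\frac{1-\ip{\p(y)}u}{1-\ip yz}\to d\qquad\text{as }y\to\zeta,\ u\to\xi.
\end{equation}

We have $b(u)=\delta(u)/(|\beta|^2\delta(z))$. This is bounded, since $|\beta|\delta(z)\ge1-|u|$. By \eqref{key}, the ratio of $|k_u\circ\p|$ to $b(u)^{s/2}|k_z|$ is close to $1$ near $\zeta$. Outside any neighborhood of $\zeta$ both functions tend to $0$ uniformly. Hence $c(u)-b(u)\to0$. By compactness of $\Sp$, the function $c$ is bounded and (i) holds.

The minimizers for $q(u)$ tend to $\zeta$. So \eqref{key} gives $q(u)\sim d(1-|z|)$, and therefore $b(u)\sim h/(d\,q(u))$. Next,
\[ 1-\ip{\p(y)}u=h+(1-h)(1-\ip{\p(y)}\eta). \]
This shows that $h\le q(u)\le h+q(\eta)$. At $y=z/|z|$ the left side is $(1+o(1))q(u)$ as a complex number, by \eqref{key}. Hence $(1-h)q(\eta)\le q(u)-h+o(q(u))$. So $q(u)\sim h+q(\eta)$, which proves the formula for $b$.

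The formula for $a$ follows from the mean value theorem applied to $t\mapsto|\p(t\eta)|$, whose derivative tends to $d(\xi)$. It is clear that $a(u)\to0$ when $\xi\notin F$.
\end{proof}

\subsection{Dynamics on the Contact Set}

\begin{prop}\label{done}
Suppose that $\p$ maps $F$ bijectively onto $F$, that $d\circ\p=d$ on $F$, and that $H_\zeta=0$ for all $\zeta\in F$. Suppose also that $p(\eta)/q(\eta)\to d(\xi)$ whenever $\eta\in\Sp\setminus F$ tends to $\xi\in F$. Then $d\equiv1$.
\end{prop}
\begin{proof}
Suppose that $d$ takes a value $d_0\ne1$. Let $E=\{\zeta\in F:d(\zeta)=d_0\}$ and $\Lambda=\max(d_0,1/d_0)$. The set $E$ is compact, and $\p$ maps it homeomorphically onto itself. Lemma \ref{taylor}, with $z\in E$ and $u=\p(z)$, and compactness give
\[ \rho(\p(y),\p(z))^2=(d_0+o(1))\,\rho(y,z)^2\quad\text{as }\rho(y,z)\to0, \]
uniformly for $z\in E$ and $y\in\ol\B$. So either $\p|_E$ or its inverse is a surjection that contracts small distances by a fixed factor. Its iterates turn one finite cover of $E$ by small sets into covers, of the same cardinality, by arbitrarily small sets. Hence $E$ is finite.

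Put $\Delta(y)=\min_{z\in E}\rho(y,z)^2$. Then $\Delta(\p(y))\sim d_0\Delta(y)$ as $y\to E$. A point of $F$ near $E$ therefore converges to $E$ under iteration of $\p|_F$ or of its inverse. Since $d$ is continuous and constant on orbits, such a point lies in $E$. So there is $\e>0$ such that
\begin{equation}\label{gap}
\text{no point }\xi\in F\text{ satisfies }0<\Delta(\xi)\le\Lambda^2\e.
\end{equation}

For $\eta\in\Sp$ near $E$ we define $\eta'\in\Sp$ as follows. If $d_0>1$, let $\eta'=\p(\eta)/|\p(\eta)|$. Then $q(\eta')\le\rho(\p(\eta),\eta')^2=p(\eta)$. If $d_0<1$, let $\eta'$ be a minimizer for $q(\eta)$. Then $p(\eta')\le\rho(\p(\eta'),\eta)^2=q(\eta)$. In both cases $\eta'\to E$ as $\eta\to E$, and the hypothesis on $p/q$ gives
\[ p(\eta')\le(\Lambda+o(1))\,p(\eta). \]
Put $\theta=p/\Delta^{3/2}$. If $\theta(\eta)\le1$, the triangle inequality also gives $\Delta(\eta')\sim\Lambda\Delta(\eta)$. After decreasing $\e$, we conclude that $0<\Delta(\eta)\le\e$ and $\theta(\eta)\le1$ imply
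\[ \theta(\eta')\le\theta(\eta),\qquad \Lambda^{1/2}\le\Delta(\eta')/\Delta(\eta)\le\Lambda^2. \]

Start from $\eta=e^{it}\zeta$, with $\zeta\in E$ and $t>0$ small. Then $\Delta(\eta)\sim t$. Also $p(\eta)=O(t^2)$, since $p$ is nonnegative, of class $C^2$ near $\zeta$, and zero at $\zeta$. So $\theta(\eta)=O(t^{1/2})$. Iterating $\eta\mapsto\eta'$, we reach a point with $\e<\Delta\le\Lambda^2\e$ and $p=O(t^{1/2})$. Letting $t\to0$ contradicts \eqref{gap}.
\end{proof}

\begin{prop}\label{shape}
Suppose that $\p(F)=F$ and $d\equiv1$. Then $\p$ is injective on $F$. If $F$ has more than one point, then it is the boundary of a slice, and $\p$ acts on that slice as a unitary rotation about its center.
\end{prop}
\begin{proof}
Letting one point tend to $\zeta\in F$ in the Schwarz-Pick lemma gives Julia's inequality
\begin{equation}\label{julia}
\frac{|1-\ip{\p(z)}{\p(\zeta)}|^2}{\delta(\p(z))}\le\frac{|1-\ip z\zeta|^2}{\delta(z)}.
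\end{equation}
Letting $z$ tend radially to another point of $F$, we see that $\p|_F$ does not increase $\rho$. A nonexpansive surjection of a compact metric space is an isometry. So $\p|_F$ is injective, and some sequence of iterates $\p_{k_j}$, $k_j\geq1$, tends to the identity on $F$. We may assume that it converges locally uniformly on $\B$ to a map $\pi\colon\B\to\ol\B$.

By \eqref{julia}, $\pi(z)$ lies in the closed horoball through $z$ at each $\zeta\in F$. Suppose that $F$ has at least two points. Then $\pi(\B)\subset\B$. If $z$ lies on the real geodesic joining two points of $F$, the two horoballs meet only at $z$, so $\pi(z)=z$. The fixed points of $\pi$ form a slice $L$ \cite[Theorem 8.2.3]{Ru}, and we have shown that $F\subset\ol L$.

As $\p$ commutes with $\pi$, it maps $L$ into $L$. As its iterates $\p_{k_j}$ tend to the identity on $L$, it preserves $\kappa$ on $L$, and so is an automorphism of $L$. Hence $F=\ol L\cap\Sp$. Finally, $d\equiv1$ says that $\delta(\p(z))/\delta(z)\to1$ at the boundary of $L$. An automorphism of a ball with this property fixes the center.
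\end{proof}

\section{Essential Normality}

\subsection{General Essential Normality}

\begin{thm}\label{main}
Let $n\ge1$ and $s\ge n$, let $\p$ be any holomorphic self-map of $\B$, and define $a,b,c$ by \eqref{abc}. Then $C_\p$ is bounded and essentially normal on $\Hs_s$ if and only if
\[ \lim_{|w|\to1}\big(c(w)-a(w)\big)=\lim_{|w|\to1}\big(c(w)-b(w)\big)=0. \]
\end{thm}
\begin{proof}
Suppose that $C_\p$ is essentially normal. Since $k_w\to0$ weakly, \eqref{meaning} gives $c^s-a^s\to0$. By Proposition \ref{coherent} and \eqref{meaning}, $\lim_i(c(u_i)^s-b(u_i)^s)=0$ for every boundary sequence. So $c^s-b^s\to0$. All three functions are bounded, and the stated limits follow.

Conversely, suppose that both limits are $0$. Since $a$ is bounded and $c$ is continuous, $c$ is bounded, and so is $C_\p$. By Propositions \ref{Ploc} and \ref{Qloc}, $P-Q$ is localized. Moreover
\[ \ip{(P-Q)k_w}{k_w}=c(w)^s-a(w)^s+o(1)\to0. \]
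By Lemma \ref{loc}, $P-Q$ is compact. Hence so is $C_\p^*C_\p-C_\p C_\p^*$.
\end{proof}

\subsection{Essential Normality for Smooth Maps}

We use the notation of Section \ref{bdry}.

\begin{thm}\label{smooth}
Let $\p$ be a holomorphic self-map of $\B$ of class $C^2$ on $\ol\B$, and let $s\geq n$. Then $C_\p$ is bounded and essentially normal on $\Hs_s$ if and only if the following conditions hold.
\begin{enumerate}
\item $\p(F)=F$, and the angular derivative is $1$ at every point of $F$.
\item The tangential Hessian vanishes at every point of $F$.
\item As $\eta\in\Sp\setminus F$ approaches $F$,
\[ 1-|\p(\eta)|\ \sim\ \min_{y\in\ol\B}|1-\ip{\p(y)}\eta|. \]
\end{enumerate}
In this case $F$ is empty, or a single fixed point, or the boundary of a slice that $\p$ rotates about its center. The operator is compact exactly when $F$ is empty.
\end{thm}
\begin{proof}
Suppose that $C_\p$ is essentially normal. By Theorem \ref{main} and Proposition \ref{bc}, $\p$ is injective on $F$, condition (ii) holds, and $a-b\to0$. Taking $\eta=\xi$ in Proposition \ref{bc} shows that $\p(F)=F$ and $d\circ\p=d$. Taking $h=q(\eta)$ in \eqref{asym} then shows that $p(\eta)/q(\eta)\to d(\xi)$ as $\eta\in\Sp\setminus F$ tends to $\xi\in F$. By Proposition \ref{done}, $d\equiv1$. This gives (i) and (iii).

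Conversely, assume (i)--(iii). By Proposition \ref{shape}, $\p$ is injective on $F$. Proposition \ref{bc} then gives $c-b\to0$ and $a-b\to0$, so Theorem \ref{main} applies.

The description of $F$ is Proposition \ref{shape}. If $F$ is empty, then $\p(\B)$ is relatively compact in $\B$ and $C_\p$ is compact. If $\zeta\in F$, then $\|C_\p^*k_{t\zeta}\|\to1$ as $t\to1$, so $C_\p$ is not compact.
\end{proof}

When $n=1$, condition (ii) is empty. Suppose also that $\p$ is analytic across the circle, satisfies (i), and has $F=\{\zeta\}$. Then $p(e^{it}\zeta)$ is asymptotic to a positive multiple of $t^{2k}$ for some $k\geq1$, and $\p(e^{it}\zeta)=e^{it}\zeta+O(t^2)$. Condition (iii) follows, and we recover Katz's criterion for such maps \cite{Ka}.

\subsection{Linear Fractional Maps}

Give $\C^{1+n}$ the form $[x,y]=x_0\ol{y_0}-\ip{x'}{y'}$, write $\hat z=(1,z)$, and let $M^\times$ be the adjoint of a matrix $M$ for this form. A linear fractional self-map $\p$ of $\B$ is given by a matrix $M$ through $M\hat z=\ell(z)\widehat{\p(z)}$, where $\ell$ is affine and zero-free on $\ol\B$. The matrix $M^\times$ represents the Krein adjoint of $\p$ \cite{CM2}. If $F$ is empty, then $C_\p$ is compact.

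\begin{cor}\label{lft}
Let $\p$ be a linear fractional self-map of $\B$ with $F\neq\emptyset$. Then $C_\p$ is essentially normal on $\Hs_s$ if and only if $M^\times M=MM^\times$ and the angular derivative is $1$ at every point of $F$.
\end{cor}
\begin{proof}
We have $1-\ip{\p(y)}u=[\hat y,M^\times\hat u]/\ell(y)$. For $\zeta\in F$ and $u=\p(\zeta)$, the numerator is affine in $y$, and comparing $1$-jets at $\zeta$ shows that it equals $d(\zeta)\ell(\zeta)(1-\ip y\zeta)$. So condition (ii) of Theorem \ref{smooth} always holds.

For $\eta\in\Sp$ put $G(\eta)=[M\hat\eta,M\hat\eta]$ and $G^\times(\eta)=[M^\times\hat\eta,M^\times\hat\eta]$. If $x=M^\times\hat\eta$, then $\min_{y\in\ol\B}|[\hat y,x]|=|x_0|-|x'|$. Hence $G$ and $G^\times$ have zero sets $F$ and $\p(F)$. For $\xi,\zeta\in F$ we also obtain
\[ 2p(\eta)\sim\frac{G(\eta)}{|\ell(\xi)|^2}\ \text{ as }\eta\to\xi,\qquad
2q(\eta)\sim\frac{G^\times(\eta)}{d(\zeta)|\ell(\zeta)|^2}\ \text{ as }\eta\to\p(\zeta). \]
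Under condition (i), $\ell$ is constant on $F$. Indeed, by Proposition \ref{shape}, either $F$ is a point, or both $\p$ and $\ell\p$ are affine on a slice where $\p$ is not constant. So under (i), condition (iii) says that $G/G^\times\to1$ at $F$.

If $M^\times M=MM^\times$ and $d\equiv1$, then $G=G^\times$, and (i) and (iii) hold.

Conversely, assume (i) and (iii), and let $\xi\in F$. Since $G(\eta)=O(|\eta-\xi|^2)$ on $\Sp$, the function $g(z)=[(M^\times M-MM^\times)\hat z,\hat z]$ is $o(|z-\xi|^2)$ on $\Sp$. Write $z=(1-x)\xi+v$ with $v\perp\xi$, so that $\delta=2\re x-|x|^2-|v|^2$. Subtract from $g$ a multiple of $\delta$ so as to remove the linear term in $\re x$. On $\Sp$ near $\xi$, the variables $(\im x,v)$ are coordinates and $\re x$ is of second order. So the constant term and the other linear terms vanish. What remains is a Hermitian form in $(x,v)$ that vanishes when $\re x=0$, and hence is zero. Thus $g$ is a multiple of $\delta$, that is, $M^\times M-MM^\times$ is scalar. Its trace is $0$, so it is $0$.
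\end{proof}

\subsection{Examples}

The following maps illustrate what is new when $n\ge2$. Each has contact set $\{(e^{it},0,\dots,0)\}$ and satisfies condition (i) of Theorem \ref{smooth}.

\smallskip
\emph{Conditions \textup{(ii)} and \textup{(iii)} are needed.} The map $(z_1+z_2^2/4,\,0)$ fails (ii). The map $(z_1,\,z_3/2,\,0)$ satisfies (ii) but, by Corollary \ref{lft}, not (iii).

\smallskip
\emph{Contact of higher order.} Let $\p(z)=(z_1,z_1z_2)$. Condition (ii) holds, and $p(\eta)\sim|\eta_2|^4/2$ on $\Sp$. For $\eta$ near $F$ there is a point $y=(t\eta_1,\eta_2/\eta_1)\in\Sp$ with $0<t\le1$, and $\p(y)=t\eta$. So $q(\eta)\le p(y)\sim|\eta_2|^4/2$. A minimizer $y\in\Sp$ for $q(\eta)$ then satisfies $|\p(y)-\eta|=O(|\eta_2|^2)$. Hence $|y_2|\sim|\eta_2|$, and $q(\eta)\ge p(y)\sim|\eta_2|^4/2$. Thus (iii) holds and $C_\p$ is essentially normal.

\smallskip
\emph{Nonzero index.} Let $\p(z)=(z_1,z_1z_2/2)$. On the closed span of $\{z_1^jz_2^k:j\ge0\}$, the operator $C_\p$ acts as $2^{-k}S_k^k$, where $S_k$ is multiplication by $z_1$. This is a contractive weighted shift whose weights tend to $1$. The summands are essentially normal and their norms tend to $0$, so $C_\p$ is essentially normal. For $1/4<|\omega|<1/2$, only the summand $k=1$ of $C_\p-\omega I$ fails to be invertible, and it is Fredholm of index $-1$. So $C_\p$ is not the sum of a normal operator and a compact operator.

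\begin{thebibliography}{99}

\bibitem{AZ} S. Axler and D. Zheng, Compact operators via the Berezin transform, \emph{Indiana Univ. Math. J.} 47 (1998), 387--400.

\bibitem{BLNS} P. S. Bourdon, D. Levi, S. K. Narayan and J. H. Shapiro, Which linear-fractional composition operators are essentially normal?, \emph{J. Math. Anal. Appl.} 280 (2003), 30--53.

\bibitem{BN} P. S. Bourdon and S. K. Narayan, Normal weighted composition operators on the Hardy space, arXiv:0910.1259.

\bibitem{Ca} J. W. Calkin, Two-sided ideals and congruences in the ring of bounded operators in Hilbert space, \emph{Ann. of Math.} 42 (1941), 839--873.

\bibitem{CM} C. C. Cowen and B. D. MacCluer, \emph{Composition Operators on Spaces of Analytic Functions}, CRC Press, 1995.

\bibitem{CM2} C. C. Cowen and B. D. MacCluer, Linear fractional maps of the ball and their composition operators, \emph{Acta Sci. Math. (Szeged)} 66 (2000), 351--376.

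\bibitem{Gu} U. G\"ul, Essential spectra of quasi-parabolic composition operators on Hardy spaces of analytic functions, arXiv:1002.4640.

\bibitem{IMW} J. Isralowitz, M. Mitkovski and B. D. Wick, Localization and compactness in Bergman and Fock spaces, arXiv:1306.0316.

\bibitem{JO} L. Jiang and C. Ouyang, Essential normality of linear fractional composition operators in the unit ball of $\C^N$, \emph{Sci. China Ser. A} 52 (2009), 2668--2678.

\bibitem{JOZ} L. Jiang, C. Ouyang and R. Zhao, Essential normality of automorphic composition operators, arXiv:1408.4381.

\bibitem{Ka} M. Katz, Essentially normal composition operators on $H^2$, arXiv:1503.06165.

\bibitem{Le} T. Le, Self-adjoint, unitary, and normal weighted composition operators in several variables, arXiv:1207.5980.

\bibitem{MW} B. D. MacCluer and R. J. Weir, Linear-fractional composition operators in several variables, \emph{Integral Equations Operator Theory} 53 (2005), 373--402.

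\bibitem{Ru} W. Rudin, \emph{Function Theory in the Unit Ball of $\C^n$}, Springer, 1980.

\bibitem{Su} D. Su\'arez, The essential norm of operators in the Toeplitz algebra on $A^p(\B_n)$, \emph{Indiana Univ. Math. J.} 56 (2007), 2185--2232.

\bibitem{Wo} W. R. Wogen, The smooth mappings which preserve the Hardy space $H^2(B_n)$, \emph{Oper. Theory Adv. Appl.} 35 (1988), 249--263.

\bibitem{Zh} K. Zhu, \emph{Spaces of Holomorphic Functions in the Unit Ball}, Springer, 2005.

\bibitem{Zo} N. Zorboska, Closed range essentially normal composition operators are normal, \emph{Acta Sci. Math. (Szeged)} 65 (1999), 287--292.

\end{thebibliography}

\end{document}
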